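# The Heaviest Scalar Singlet for a Strong Electroweak Phase Transition, with and without Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how heavy a real scalar singlet can be if it drives a strong first-order electroweak phase transition with successful bubble nucleation. We use the leading-order thermal potential with quartic couplings no larger than 2. A scan of this setup found $M_S\lesssim300$ GeV, with or without heavy neutrinos, and other studies reach about 1 TeV. We prove that, without neutrinos, the largest viable mass lies between 2.59 TeV and 3 TeV. This holds whether the thermal contributions of the singlet are kept or dropped. With any non-zero Yukawa coupling between the singlet and heavy neutrinos, the high-temperature potential has no mass limit. Every non-degenerate spectrum with non-zero mixing that is allowed by perturbativity and Higgs signal strengths is then viable. Nucleation is established through closed-form bounds on the two-field bounce action.

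## 1 Introduction

Electroweak baryogenesis needs a departure from equilibrium [1] that the crossover of the Standard Model (SM) cannot supply [2]. One real singlet is enough to turn this crossover into a strong first-order phase transition (SFOPT) [3,4]. If the singlet also gives mass to heavy neutrinos, the same sector provides new CP violation [5,6]. Whether colliders can test this scenario conclusively depends on how large the singlet mass $M_S$ can be.

Fernández-Martínez, López-Pavón, No, Ota and Rosauro-Alcaraz [7] addressed this question by scanning the general high-temperature potential, estimating nucleation along a straight path in field space. They concluded that a SFOPT requires $M_S\lesssim300$ GeV, and that the neutrinos leave the allowed region essentially unchanged. Scans with other assumptions find viable points up to roughly 1 TeV [8,9]. This agrees with generic estimates [10], and 1 TeV is still quoted as the end of the mass range [11]. A scan, however, cannot show that an unpopulated region is empty.

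In this work we replace the scan by proofs and find that both conclusions of Ref. [7] change. Without neutrinos, we give a viable point at $M_S=2.59$ TeV and show that none exists at or above 3 TeV. With neutrinos, we determine the allowed region in the mass–mixing plane up to boundary lines, and it is unbounded. To our knowledge, neither result was previously known. Both are statements about the leading-order potential, whose limitations we discuss in Section 5.4.

Several ingredients are due to others. The curve along which the Higgs field is minimized, and the use of nearly flat directions, come from Ref. [4]. A heavy singlet is known to be able to induce a negative effective Higgs quartic [3,12–14], and vacuum stability with a cubic coupling of order $M_S$ was studied in Ref. [15]. The closest precedent for our neutrino construction is Ref. [16]. There, a fermion-induced thermal mass for a singlet gives a SFOPT at an arbitrary scale in a supersymmetric model, using two Higgs doublets. Symmetry non-restoration by singlet fermions was developed in Ref. [17].

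Section 2 introduces the model and Section 3 the viability criteria. Section 4 derives bounds on the bounce action. We present the results in Section 5 and conclude in Section 6. Two longer estimates are given in the appendices.

## 2 The singlet extension with heavy neutrinos

Let $h$ be the neutral Higgs field and $s$ the singlet. We write $x=h^2/2$, $\tau=T^2$, $\lambda=\lambda_h$, $v=246.22$ GeV and $M_H=125.10$ GeV. The potential of Ref. [7] is $V_T=V_0+\tau\Theta$, where

$$
\begin{aligned}
V_0&=\lambda x^2+\left(-\tilde\mu_h^2+\tfrac12\mu_ms+\tfrac12\lambda_ms^2\right)x+\tilde\mu_1^3s+\tfrac12\tilde\mu_s^2s^2+\tfrac13\mu_3s^3+\tfrac14\lambda_ss^4,\\
\Theta&=c_hx+\tfrac12c_ss^2+m_3s,
\end{aligned}\tag{2.1}
$$

$$
c_h=c_0+\frac\lambda2+\frac{\lambda_m}{24},\qquad c_s=\frac{2\lambda_m+3\lambda_s+2\mathcal Y_N^2}{12},\qquad m_3=\frac{\mu_3+\mu_m}{12}.\tag{2.2}
$$

The $n$ Dirac neutrinos have mass matrix $Y_Ns$, and $\mathcal Y_N^2=\mathrm{tr}\,Y_N^\dagger Y_N$. We neglect their Yukawa couplings to the doublet. We set $c_0=(3g^2+g'^2+4Y_t^2)/16$ to $1/3$, its SM value to within 1%.

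We call Eq. (2.2) the *full scheme*. Since a heavy singlet is absent from the plasma, for $\mathcal Y_N=0$ we also treat a *decoupled scheme*,

$$
c_h=c\in[0.31,0.40],\qquad c_s=m_3=0.\tag{2.3}
$$

This keeps only a Higgs thermal mass, as in the mean-field treatment of Ref. [18]. The SM has $c\simeq0.40$.

Completing the square in $x$ gives

$$
V_0=\lambda\,[x-D(s)]^2+Q(s).\tag{2.4}
$$

Here $D$ is a quadratic with $D''=-\lambda_m/2\lambda$. The quartic $Q$ has leading term $\kappa s^4/4$, with $\kappa=\lambda_s-\lambda_m^2/4\lambda$. Conversely, any quadratic $D$ and quartic $Q$ define a potential of the form (2.1). Up to a field-independent term,

$$
V_T=\lambda(x-D_T)^2+Q_T,\qquad D_T=D-k\tau,\qquad Q_T=Q+\tau\theta,\tag{2.5}
$$

where $k=c_h/2\lambda$ and $\theta=c_hD+\tfrac12c_ss^2+m_3s$. In the full scheme, substituting Eq. (2.2) gives

$$
\theta=\gamma D+\frac{Q''}{24}+\frac{\mathcal Y_N^2s^2}{12}+\text{const},\qquad \gamma=c_0+\frac\lambda6-\frac{\lambda_m}{12}.\tag{2.6}
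$$

At fixed $s$ the potential is strictly convex in $x\ge0$, with its minimum at $x=\max(D_T,0)$. The minima of $V_T$ therefore correspond to those of the continuously differentiable function

$$
U_T(s)=Q_T+\lambda\,[\min(D_T,0)]^2.\tag{2.7}
$$

We call the set $D_T>0$ the *valley*. Inside it $U_T=Q_T$ and the electroweak symmetry is broken. Outside it $h=0$ and $U_T=P_T\equiv Q_T+\lambda D_T^2$.

At the zero-temperature vacuum $(v,\omega_{EW})$ we have $D=v^2/2$ and $Q'=0$. The masses and the mixing angle $\xi$ fix $\lambda$, $\delta\equiv|D'(\omega_{EW})|$ and $m^2\equiv Q''(\omega_{EW})$:

$$
2\lambda v^2=M_H^2\cos^2\xi+M_S^2\sin^2\xi,\qquad
\delta=\frac{|(M_S^2-M_H^2)\sin2\xi|}{4\lambda v},\qquad
m^2=\frac{M_H^2M_S^2}{2\lambda v^2}.\tag{2.8}
$$

## 3 Viability criteria and experimental constraints

We call a point *viable* if it satisfies the following conditions.

- **Vacuum.** The global minimum at $T=0$ has the measured $v$ and $M_H$.
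- **Perturbativity.** $\lambda$, $|\lambda_m|$ and $\lambda_s$ do not exceed 2.
- **Strength.** At some $T_c>0$, a symmetric and a broken minimum are both global. For $T\le T_c$ the broken minimum stays global, moves continuously to the vacuum, and has $v(T)>T$.
- **Nucleation.** The symmetric phase remains a minimum with positive Hessian down to some $T_N\in(0,T_c)$. There it has an $O(3)$ bounce with $S_3/T_N\le140$ into the broken phase. By this we mean that the bubble centre and the broken minimum lie in the same component of $\{V_T<V_f\}$, where $V_f$ is the energy of the symmetric phase.
- **Mixing.** $|\sin\xi|<0.245$, the signal strength bound derived in Ref. [7].

These are the criteria of Ref. [7], with two refinements. We bound $\lambda_m$ in absolute value, and we follow the broken phase down to $T=0$ so that sphalerons are not reactivated. We do not impose limits from direct searches, exotic decays or electroweak precision data.

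By Eq. (2.8), the condition $\lambda\le2$ reads

$$
(M_S^2-M_H^2)\sin^2\xi\le4v^2-M_H^2\simeq(476\ \text{GeV})^2.\tag{3.1}
$$

## 4 Bounds on the bounce action

### 4.1 A sufficient condition for nucleation

Consider a polynomial potential, bounded from below, with a non-degenerate false vacuum. Define $K=\frac12\int d^3r\,|\nabla\phi|^2$ and $\mathcal U=\int d^3r\,(V_T-V_f)$. A least-action bounce exists and is $O(3)$ symmetric. Its action is the minimum of

$$
\frac{2K^{3/2}}{3\sqrt{-3\,\mathcal U}}\tag{4.1}
$$

over configurations that approach the false vacuum and have $\mathcal U<0$ [19–21]. Any trial configuration thus gives an upper bound [22].

Let the false vacuum be $(0,s_A)$. We take the parabolic trial bubble

$$
h=h_0e^{-r/r_0},\qquad s=s_A+\beta h^2,\qquad \beta=\lambda D'/P_T'',
$$

with all functions evaluated at $s_A$. Along it, $V_T-V_f=\sum_{j=1}^4a_jh^{2j}$, where

$$
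a_1=-\lambda D_T,\qquad a_2=\frac\lambda4\,\frac{P_T''-2\lambda D'^2}{P_T''}.
$$

Using $\int d^3r\,e^{-jr/r_0}=8\pi r_0^3/j^3$ in Eq. (4.1), we obtain

$$
S_3\le\frac{\pi}{3\sqrt6}\,
\frac{h_0^3\,(1+\beta^2h_0^2/2)^{3/2}}{\sqrt{-\sum_ja_jh_0^{2j}/j^3}}\tag{4.2}
$$

whenever the radicand is positive.

Suppose that, on cooling to some $T_0>0$, the symmetric minimum reaches an edge of the valley at which $P_T''>0$ and $Q_T''<0$. Then $a_1\to0^+$, while $a_2\to\lambda Q_T''/4P_T''<0$. Choosing $h_0^2=16a_1/|a_2|$ gives

$$
S_3\le\frac{16\pi}{3\sqrt6}\,\frac{\sqrt{a_1}}{|a_2|}\,[1+O(a_1)]\longrightarrow0.\tag{4.3}
$$

Hence $S_3/T$ falls below 140 while the barrier is still present. Every component of $\{V_T<V_f\}$ contains a local minimum. If the broken phase is the only other minimum, up to the sign of $h$, the nucleation criterion is therefore met.

### 4.2 A necessary condition

For a radial bounce, define $\mathcal E=\frac12|\phi'|^2-(V_T-V_f)$. The field equations give $\mathcal E'=-2|\phi'|^2/r$, and $\mathcal E(\infty)=0$. Thus $0\le\mathcal E\le\Delta V\equiv V_f-\min V_T$, and

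$$
\int\frac{|\phi'|^2}{r}\,dr\le\frac{\Delta V}{2},\qquad
\int|\phi'|^2dr\ge\Sigma\equiv\int_{\rm path}\sqrt{2\max(V_T-V_f,0)}\;|d\phi|.
$$

The virial relation gives $S_3=\frac{4\pi}3\int r^2|\phi'|^2dr$. Hölder's inequality gives $(\int|\phi'|^2)^3\le(\int|\phi'|^2/r)^2\int r^2|\phi'|^2$. Therefore

$$
S_3\ge\frac{16\pi\,\Sigma^3}{3\,\Delta V^2}.\tag{4.4}
$$

This is a multi-field form of the thin-wall lower bound of Ref. [23]. A related use of the friction term appears in Ref. [24].

## 5 Results

### 5.1 A viable point at 2.59 TeV

In this subsection $\mathcal Y_N=0$, we use units $v=1$, and we shift $s$ so that $\omega_{EW}=0$. Consider

$$
\lambda=2,\qquad D=\tfrac12+5s-\tfrac14s^2,\qquad Q=\tfrac12m^2s^2+\tfrac{29}2s^3+\tfrac38s^4,\tag{5.1}
$$

where $m^2=7.157\ldots$ is fixed by $M_H$. The corresponding parameters are listed in Table 1.

| $\lambda_h=\lambda_m=\lambda_s$ | $\tilde\mu_h^2$ | $\mu_m$ | $\tilde\mu_1^3$ | $\tilde\mu_s^2$ | $\mu_3$ | $M_S$ | $\lvert\sin\xi\rvert$ |
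|---|---|---|---|---|---|---|---|
| 2 | $2v^2$ | $-40v$ | $10v^3$ | $106.157v^2$ | $28.5v$ | 2.593 TeV | 0.184 |

**Table 1:** The point of Eq. (5.1). Its mass matrix has entries $m_h^2=4v^2$, $m_{sh}^2=-20v^2$ and $m_s^2=107.157v^2$.

We check viability in both schemes at once. The full scheme has $k=17/48$ and $\theta'=(49+s)/8$. The decoupled scheme has $k=c/4$ and $\theta'=c(5-s/2)$.

**Broken phase.** The valley lies within $s>-0.1$, and a broken extremum requires $Q'+\tau\theta'=0$. There is none at $s>0$. In the full scheme both terms are positive there. In the decoupled scheme, $c\tau\le4D$ implies $-\tau\theta'\le2sD<Q'$.

For $-0.1<s\le0$ we have $-Q'\le m^2|s|-43.35s^2<0.296$. Hence $Q_T'>0$ throughout the valley once $\tau\ge\tau_1$, where

$$
\tau_1=0.0485\ \ \text{(full)},\qquad \tau_1=0.0592/c<0.191\ \ \text{(decoupled)}.\tag{5.2}
$$

For $\tau\le\tau_1$, both schemes give $k\tau<0.0172$ and $-0.03<\tau\theta''<0.007$. The left edge $s_e$ of the valley then satisfies

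$$
-0.1<s_e<-0.096,\qquad -1.6<Q_T''(s_e)<-1.14.\tag{5.3}
$$

Since $86<Q'''\le87$ on $[-0.1,0]$, there is at most one broken minimum $s_B$. The condition $Q_T''(s_B)\ge0$ gives $|s_B|<0.083$.

**Symmetric phase.** We have

$$
P_T'=10+s\,(106.157+28.5s+2s^2)+\tau\left(\tfrac56s-\tfrac{23}{24}\right),
$$

with the last term absent in the decoupled scheme. The first bracket always exceeds 4.6, so $P_T'<0$ for $s\le-2.5$. For $s\ge-2.5$ we have $P_T''>0$. Thus $P_T$ has a single stationary point $s_A$, and $P_T'(-0.1)<0$ gives $s_A>-0.1$.

At the edges of the valley $P_T'=Q_T'$, and this is positive at the right edge. The symmetric minimum therefore exists exactly when the valley is empty or $Q_T'(s_e)>0$. The quantity $Q_T'(s_e)$ is negative at $\tau=0$ and positive for $\tau\ge\tau_1$. In between, its $\tau$ derivative is $\theta'+kQ_T''/D'>0$. It has a single zero, at some $T_0>0$.

The symmetric phase is consequently the only minimum at high temperature, and the broken phase is the only one for $T\le T_0$. In particular, the vacuum is the unique minimum at $T=0$.

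**Critical temperature.** Where the phases coexist, the $\tau$ derivative of their energy difference is $\Theta_B-\Theta_A$. In the decoupled scheme this is $cx_B>0$. In the full scheme we use $x_B\ge5(0.096-|s_B|)$ to obtain

$$
\Theta_B-\Theta_A\ge1.41x_B-1.05(0.1-|s_B|)>0.57-6|s_B|>0.
$$

There is therefore a unique $T_c$, with $T_0^2<T_c^2<\tau_1$.

**Strength.** Let $\Delta=s_B-s_e$. For $T\le T_c$ we have $Q_T(s_B)\le Q_T(s_e)$, and Taylor's theorem gives $Q_T''(s_B)\ge86\Delta/3$. Equation (5.3) gives $Q_T''(s_B)\le87\Delta-1.14$. It follows that $\Delta>0.0195$, and

$$
v(T)^2=2x_B\ge10\Delta>0.195>\tau_1.
$$

Thus $v(T)/T>2$ in the full scheme and $v(T)/T>1$ in the decoupled one, for all $T\le T_c$.

**Nucleation.** At $T_0$ the symmetric minimum reaches $s_e$, where $P_T''>0$ and $Q_T''<0$. Equation (4.3) applies, and the point is viable.

The method of Ref. [7] misses this point for two reasons. First, the straight-path action obeys $S_3^{\rm app}/T>10^3$ throughout $T_0<T<T_c$, as we show in Appendix B, although the true action tends to zero. Second, the last condition in their Eq. (A.3) amounts to $Q(s)\ge Q(\omega_{EW})$ for all $s$. This is stronger than vacuum stability, because outside the valley $Q$ is the potential at an unphysical $h^2<0$.

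### 5.2 The mass limit without neutrinos

Appendix A proves that no point with $\mathcal Y_N=0$ and $M_S\ge3$ TeV is viable, in either scheme. At such masses $U_{T_c}$ is convex between any two candidate phases near the vacuum. A more distant symmetric phase lies behind a barrier for which Eq. (4.4) gives $S_3/T>215$. Together with Section 5.1, this gives our first result.

**Result 1.** *Without neutrinos, in both the full and the decoupled scheme, the supremum of $M_S$ over viable points satisfies*

$$
2.59\ \text{TeV}<M_S^{\max}\le3\ \text{TeV}.\tag{5.4}
$$

*Moreover, every viable point has $T_c<v(T_c)\le v$, whatever its mass.*

### 5.3 The allowed region with heavy neutrinos

Both bounds disappear when the neutrinos are included.

**Result 2.** *Work in the full scheme, and fix any $\mathcal Y_N>0$ and any $R>1$. Let $M_S\ne M_H$ and $0<|\sin\xi|<0.245$ satisfy Eq. (3.1) strictly. Then there are viable points with this mass and mixing and with $v(T_c)/T_c=R$. The couplings $\lambda_m$ and $\lambda_s$ can be taken arbitrarily small, and in that limit*

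$$
T_c\to\frac{\sqrt3\,m}{\mathcal Y_N}=\sqrt{\frac{3}{2\lambda}}\;\frac{M_HM_S}{v\,\mathcal Y_N}.\tag{5.5}
$$

Since Eq. (3.1) is also necessary, this determines the closure of the allowed region in the $(M_S,\sin\xi)$ plane. As in Ref. [7], the symmetric minimum will sit at $s=0$ at $T_c$, where the neutrinos are massless.

**Construction.** Let $z=s/\omega$, and choose at $T_c$

$$
\begin{aligned}
D_{T_c}&=X\,d(z),& d&=(1+\eta)z-\eta-\epsilon z^2,\\
Q_{T_c}&=\lambda X^2q_0(z),& q_0&=\eta\,(z-1)^2(z^2+2z-\eta),
\end{aligned}\tag{5.6}
$$

with $X,\omega,\eta,\epsilon>0$. Then $U_{T_c}$ and its derivative vanish both at $z=0$, outside the valley, and at $z=1$, inside it. The quartic couplings are positive:

$$
\lambda_m=\frac{4\lambda X\epsilon}{\omega^2},\qquad \lambda_s=\frac{4\lambda X^2(\eta+\epsilon^2)}{\omega^4}.
$$

Let $t=1-\tau/\tau_c$. Up to a constant, Eqs. (2.5) and (2.6) give $D_T=Xd_t$ and $Q_T=\lambda X^2q_t$, where

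$$
d_t=d+b_0t,\qquad q_t=\eta\left[z^4-(3+\eta)z^2+2(1+\eta)z\right]-t\,(b_1z+b_2z^2),\tag{5.7}
$$

$$
b_0=\frac{k\tau_c}{X},\qquad b_1=\frac{(1+\eta)\gamma\tau_c}{\lambda X},\qquad
b_2=\frac{\tau_c}{\lambda X^2}\left[\left(\frac\kappa8+\frac{\mathcal Y_N^2}{12}\right)\omega^2-\epsilon\gamma X\right].
$$

**Matching to the spectrum.** Place the vacuum at $z_0=1/u$, and write $\epsilon=u\hat\epsilon$ and $\eta=u^2\hat\eta$. We impose $D=v^2/2$, $D'=-\delta$, $Q'=0$ and $Q''=m^2$ there, together with $v(T_c)=RT_c$. These five conditions are

$$
\begin{gathered}
\hat\epsilon=1+\eta+u\left(b_0-\eta-\frac{v^2}{2X}\right),\qquad \frac X\omega\,(2\hat\epsilon-1-\eta)=\delta,\\
4\hat\eta-2b_2=ub_1+2\eta(3+\eta)-2u\eta(1+\eta),\\
\frac{\lambda X^2}{\omega^2}\left[12\hat\eta-2b_2-2\eta(3+\eta)\right]=m^2,\qquad 2X(1-\epsilon)=R^2\tau_c.
\end{gathered}\tag{5.8}
$$

At $u=0$ we have $b_2=\mathcal Y_N^2\tau_c\omega^2/12\lambda X^2$. The quantities $(\hat\epsilon,X/\omega,\hat\eta,b_2,X/\tau_c)$ are then smooth coordinates for the five unknowns $(\hat\epsilon,\hat\eta,X,\omega,\tau_c)$. In these coordinates the system is block triangular with non-zero Jacobian. Its solution is

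$$
\hat\epsilon=1,\qquad \frac X\omega=\delta,\qquad b_2=2\hat\eta=\frac{m^2}{4\lambda\delta^2},\qquad
\tau_c=\frac{3m^2}{\mathcal Y_N^2},\qquad X=\frac{R^2\tau_c}{2}.
$$

The implicit function theorem gives an exact solution for all small $u>0$. As $u\to0$, the $b_i$ have positive limits, $\lambda_m$ and $\lambda_s$ vanish, and $\eta\ll\epsilon\ll1$. It remains to follow the thermal history for small $u$.

**Convexity outside the valley.** There $d_td''\ge0$, so $P_T''/\lambda X^2\ge q_t''+2d'^2$. For $t\le3\eta/b_1$ we have $q_t''\ge12\eta z^2-O(\eta)$. This is positive outside a fixed bounded range of $z$, and within that range $d'\to1$. Hence $P_T''>0$ outside the valley for all these temperatures.

**High temperatures, $t\le-\eta/b_2$.** The valley lies in $z>0$, where

$$
q_t'\ge\eta\,[4z^3-2(2+\eta)z+2]>0.
$$

Together with the convexity above, this shows that the only minimum is symmetric.

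**The transition, $-\eta/b_2\le t\le3\eta/b_1$.** Write $t=\eta\hat t$. The right edge of the valley is near $1/\epsilon$, where $q_t'>0$, so no minimum lies beyond it. Since $q_t'$ is strictly convex for $z>0$, there is at most one minimum at positive $z$ in the valley. The left edge is at $z_e=O(\eta)$. For $z=O(\eta)$,

$$
q_t''=-2\eta\,[3+b_2\hat t+O(\eta)]<0,\qquad q_t'(z_e)=\eta\,[2-b_1\hat t+O(\eta)],\tag{5.9}
$$

with error terms smooth in $\hat t$. The symmetric minimum thus exists until it reaches the edge, at $\hat t=2/b_1+O(\eta)$, and no third minimum appears.

The symmetric minimum stays at $z=O(\eta)$, while the broken one has $z_B^2\ge1/3$. The $t$ derivative of their energy difference is

$$
-\lambda X^2\,[b_1z_B+b_2z_B^2+O(\eta)]<0,
$$

so they cross only at $T_c$. Equations (5.9) and (4.3) then establish nucleation.

**The broken phase, $0\le t\le1$.** Its position is determined by

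$$
t(z)=\frac{q_0'(z)}{b_1+2b_2z}.
$$

For $z>1$ this is the product of the positive increasing functions $q_0'/(z-1)$ and $(z-1)/(b_1+2b_2z)$. It therefore maps $[1,z_0]$ monotonically onto $[0,1]$. As $\eta$ times a cubic over a linear function, it has $t''=O(\eta)$ uniformly for $z\ge1$. Now consider

$$
f(z)=\frac{v(T)^2-R^2T^2}{2X}=d(z)+b_0\,t(z)-(1-\epsilon)\,[1-t(z)].
$$

We have $f(1)=0$, $f(z_0)=v^2/2X>0$ and $f''=-2\epsilon+O(\eta)<0$. Hence $f\ge0$. The branch stays in the valley, with $v(T)\ge RT$ down to $T=0$.

Finally, for $t\ge3\eta/b_1$ the only odd term of $q_t$ has a negative coefficient. The global minimum of $q_t$ is then its unique positive stationary point $z_B$. Since $U_T\ge Q_T$, with equality at $z_B$, this is also the global minimum of $V_T$. This includes $T=0$ and completes the proof of Result 2.

### 5.4 Range of validity

Like Ref. [7], we omit the Coleman–Weinberg potential and the thermal cubic terms. With quartic couplings equal to 2, these will shift the numbers in Eq. (5.4), and we have not computed the shift.

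As a consistency check, integrating out the singlet in Eq. (5.1) at tree level gives a Higgs quartic $\lambda Q''/P_0''\simeq-0.024$ at $h=0$. In the notation of Ref. [18], this corresponds to $c_6/f^2+3v^2c_8/2f^4\simeq1.7\ \text{TeV}^{-2}$. Their one-loop analysis finds $v(T_N)/T_N>0.7$ above about $1.5\ \text{TeV}^{-2}$. Our point is thus near the weak end of their range, as expected for a nearly maximal mass.

Result 2 relies more heavily on the high-temperature expansion, which for $n$ degenerate neutrinos requires $\mathcal Y_N|s|/\sqrt n\lesssim T$. Fix $\mathcal Y_N$, $R$ and $\lambda>M_H^2/2v^2$. In dimensionless form, Eq. (5.8) then depends on $M_S$ only through $m/\delta$ and $v/m$, which converge as $M_S\to\infty$. One value of $u$ serves all large masses, and $\omega_{EW}/T_c$ stays bounded. A sufficiently large $n$, independent of $M_S$, therefore keeps the neutrinos light compared with $T_c$ all the way out to the vacuum. We have not shown that $n=3$ suffices beyond this expansion.

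At lower temperatures the neutrinos decouple, which Eq. (2.1) does not describe. If this happens above the weak scale, we expect an intermediate period of symmetry restoration. Preserving a baryon asymmetry would then require more neutrinos, as in Ref. [17], or lepton number violation, as in Ref. [16].

## 6 Summary and Conclusions

We have bounded the singlet mass analytically in the framework scanned in Ref. [7]. Without neutrinos, the largest mass compatible with a nucleating SFOPT lies between 2.59 TeV and 3 TeV. This is almost an order of magnitude above the limit from that scan, and well above the usual 1 TeV target. The heavy point has a large singlet cubic coupling and a curved tunnelling path, and the straight-path estimate rejects it.

Within the high-temperature potential, heavy neutrinos change the answer qualitatively. Any non-zero Yukawa coupling removes the mass limit, and the viable points fill the region of mass and mixing allowed by perturbativity and signal strengths. The critical temperature is then of order $M_S/\mathcal Y_N$, whereas without neutrinos it stays below $v$.

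A one-loop study and a collider analysis of the multi-TeV region are the natural next steps. At leading order, excluding singlets below 1 TeV would not exclude a singlet-driven transition.

## Appendix A: Proof of the mass limit

Take a viable point with $\mathcal Y_N=0$, in units $v=1$. Let $\sigma=s-\omega_{EW}$, and normalize $V_0$ and $\Theta$ to vanish at the vacuum. Then $V_0\ge0$, and $Q\ge0$ wherever $D\ge0$. Define

$$
y=D-\tfrac12=\pm\delta\sigma-e\sigma^2,\qquad e=\frac{\lambda_m}{4\lambda},
$$

$$
W(\sigma)=V_0|_{x=1/2}=Q+\lambda y^2=\tfrac12m_s^2\sigma^2+\tfrac13\mu\sigma^3+\tfrac14\lambda_s\sigma^4.
$$

Non-negativity of $W$ gives $\mu^2\le\frac92\lambda_sm_s^2\le9m_s^2$. Put $w=W''(\sigma)-W''(0)=2\mu\sigma+3\lambda_s\sigma^2$. Expanding the square shows that $w^2\le36\lambda_sW$. Thus

$$
|w|\le6\sqrt{2W},\qquad w\ge-6m_s|\sigma|,\qquad W\ge\tfrac12\sigma^2(m_s-|\sigma|)^2\quad(|\sigma|\le m_s).\tag{A.1}
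$$

Differentiating $Q=W-\lambda y^2$ gives $Q''=m^2+w+3\lambda_my$.

**Step 1: the critical temperature is below $v$.** Let $0<k\tau\le1/2$, so that $D_T\ge0$ at $\sigma=0$. A broken global minimum must then satisfy $Q+\tau[\theta(\sigma)-\theta(0)]\le0$. In the decoupled scheme this gives $y\le0$.

In the full scheme, Eq. (2.6) gives $\theta(\sigma)-\theta(0)=\Gamma y+w/24$, with $\Gamma=c_h-\lambda/3\ge\frac14+\frac\lambda6$. By Eq. (A.1),

$$
Q+\tau\Gamma y\le\tau\sqrt{W/8}.
$$

If $y\ge\tau/6$, the arithmetic–geometric mean inequality yields

$$
\tau\sqrt{W/8}\le\tau\left(\frac W{6y}+\frac{3y}{16}\right)\le Q+\tau y\left(\frac\lambda6+\frac3{16}\right),
$$

which is a contradiction. Hence $y<\tau/6$ in both schemes.

Now $v(T)^2=1+2y-2k\tau$. At $k\tau=1/2$ this would be below $T^2$, violating the strength criterion, so $k\tau_c<1/2$. Since $k>1/4$ in the full scheme and $y\le0$ in the decoupled one, we conclude that

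$$
k\tau_c<\tfrac12,\qquad T_c<v(T_c)\le1,\qquad y_B<\tfrac16,\tag{A.2}
$$

where $y_B$ refers to the broken minimum at $T_c$. This proves the last statement of Result 1.

**Step 2: the available energy is small.** Let $A$ be the symmetric minimum at $T_c$, and let $E_0=V_0(A)$. Since $A$ is a global minimum, $E_0\le-\tau_c\Theta(A)$. In the decoupled scheme this gives $E_0\le c/2$.

In the full scheme, at $x=0$ we have $E_0=W+\lambda y+\lambda/4$ and $\Theta=-c_h/2-\lambda y/3+w/24$. Eliminating $y$ gives

$$
-\Theta(A)\le\frac{c_h}2-\frac\lambda{12}+\frac{E_0}3+\sqrt{\frac W8}-\frac W3
\le\frac{13}{24}+\frac3{32}+\frac{E_0}3<\frac{2+E_0}{3}.
$$

Thus $E_0<1$ in both schemes.

Along a non-degenerate branch of minima with Hessian $H$, the energy has second $\tau$ derivative $-\nabla\Theta\cdot H^{-1}\nabla\Theta\le0$. It therefore lies below its tangent at $\tau_c$, which means $V_f(T)\le V_T(A)$. With $p=\tau/\tau_c$ we have $V_T=(1-p)V_0+pV_{T_c}$, and so

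$$
V_T(\phi)-V_f\ge V_T(\phi)-V_T(A)\ge(1-p)\,[V_0(\phi)-E_0].\tag{A.3}
$$

It follows that $\Delta V<1-p$. Both phases, and the whole set $\{V_T<V_f\}$, lie in the region $V_0<1$.

**Step 3: there is a barrier on each side of the vacuum.** Assume from now on that $M_S\ge3$ TeV, so $M_S^2>148.4$. We use Eq. (2.8) and the trace relation $m_s^2=M_S^2+M_H^2-2\lambda=m^2+2\lambda\delta^2$. They give

$$
\lambda>0.129,\qquad \lambda m^2>19.1,\qquad m_s>12,\qquad \frac{0.129}\lambda<\frac{m^2}{m_s^2}<\frac{0.133}\lambda.\tag{A.4}
$$

We claim that

$$
U_0\ge\tfrac12\sigma^2(3-|\sigma|)^2\qquad\text{for }\tfrac34\le|\sigma|\le3.\tag{A.5}
$$

By reflection it suffices to take $\sigma>0$, allowing either sign of $y'(0)$. There are three cases.

- If $y(3)\ge0$, then $Q(3)\ge0$. The quadratic $Q/\sigma^2-(3-\sigma)^2/2$ is concave because $\kappa\le2$. It is non-negative at $\sigma=3$, and also at $\sigma=0$ because $m^2>9$. The claim follows from $U_0\ge Q$.
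- If $y(3)<0<y(\sigma)$, then $y\le e\sigma(3-\sigma)$, with $\lambda e^2\le1/4\lambda<2$. Equation (A.1) gives $W\ge8\sigma^2(3-\sigma)^2$, so $Q\ge6\sigma^2(3-\sigma)^2$.
- If $y(\sigma)\le0$, then $x\ge0$ implies $U_0\ge W-\lambda|y|$. Using $\lambda|y|\le m_s\sigma+\sigma^2/2$, we find $U_0\ge\frac12\sigma^2[(m_s-3)^2-\frac83m_s-1]\ge24\sigma^2$.

This proves Eq. (A.5). In particular, $V_0>1$ on the two strips $3/4\le|\sigma|\le9/4$. There $2(V_0-1)>0.84$, and on $1\le|\sigma|\le2$ we have $2(V_0-1)\ge2$.

By continuity, the broken phase and its component of $\{V_T<V_f\}$ stay in $|\sigma|<3/4$. The symmetric phase cannot cross a strip either. If it lies beyond one, the bounce must cross that strip. Equation (A.3) then gives $\Sigma>(\sqrt2+0.45)\sqrt{1-p}>1.86\sqrt{1-p}$, and Eq. (4.4) gives

$$
\frac{S_3}{T}>\frac{16\pi\,(1.86)^3}{3\,T_c\sqrt{p(1-p)}}>215.
$$

This forbids nucleation. Both minima at $T_c$ must therefore lie in $|\sigma|<3/4$.

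**Step 4: two nearby minima are impossible.** The two minima have different $\sigma$, since the minimum over $x$ is unique. We show that $U_{T_c}$ is strictly convex between them. Outside the valley, $c_s\ge-1/3$ gives

$$
P_{T_c}''=m_s^2+w-\tfrac12\lambda_m+c_s\tau_c\ge m_s^2-4.5m_s-\tfrac43>0.
$$

Inside the valley,

$$
Q_{T_c}''=m^2+w+\lambda_m(3y-k\tau_c)+c_s\tau_c.\tag{A.6}
$$

Suppose first that $\lambda<0.15$. Equation (A.4) gives $m^2>0.86m_s^2$ and $\delta<0.74m_s$, so $|y|<0.56m_s+2.2$. Then

$$
Q_{T_c}''>0.86m_s^2-7.86m_s-14.6>0.
$$

Suppose instead that $0.15\le\lambda\le2$. Then

$$
\frac{\delta^2}{m_s^2}>\frac{\lambda-0.133}{2\lambda^2}>(0.48)^2,
$$

so $\delta>5.76$. As $|e|\le1/2\lambda\le10/3$, the function $y$ is monotonic on $|\sigma|<3/4$. By Eq. (A.2), the valley points between the two minima satisfy $k\tau_c-\frac12<y<\frac16$. The last two terms of Eq. (A.6) then sum to at least $-3$, for either sign of $\lambda_m$.

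At these points $\frac12\ge|y|\ge|\sigma|(\delta-|e\sigma|)\ge\delta|\sigma|/2$. This first gives $|\sigma|\le1/\delta$. Substituting back gives $|\sigma|\le[2\delta(1-0.016/\lambda)]^{-1}$. Hence

$$
Q_{T_c}''>\frac{19.1}\lambda-3-\frac{6.25}{1-0.016/\lambda}.
$$

For $1\le\lambda\le2$ the right-hand side exceeds $9.55-3-6.36>0$. For $0.15\le\lambda\le1$ it exceeds $19.1-3-7>0$.

A strictly convex function cannot have two minima. Therefore no viable point has $M_S\ge3$ TeV.

## Appendix B: The straight-path action for Table 1

For $T_0<T<T_c$, parametrize the straight path by $s=s_A+\zeta(s_B-s_A)$ and $x=\zeta^2x_B$. Let $L=5(s_B-s_A)$. On $[-0.1,0]$ we have $P_T''>100$ and $5\le D'\le5.05$. For $0\le\zeta\le1$ this gives

$$
P_T-V_f\ge2\zeta^2L^2,\qquad D_T\le1.01\,\zeta L,\qquad x_B\le1.01L.
$$

Since $V_T=P_T-4xD_T+2x^2$, for $0\le\zeta\le3/4$ we obtain

$$
V_T-V_f\ge2\zeta^2L^2\left[(1-1.01\zeta)^2-0.0202\,\zeta\right]\ge1.35\,x_B^2\,\zeta^2(1-\zeta)^2.
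$$

For $\zeta<0$ we have $D_T<0$ and $V_T>V_f$. A bounce along the line must therefore cross the whole interval $[0,3/4]$. Using $|d\phi|\ge\sqrt{2x_B}\,|d\zeta|$ gives $\Sigma>0.326\,x_B^{3/2}$.

Next, $Q_T'(s_e)>0$ and $Q_T'(s_B)=0$. The trapezoidal rule for $\int Q_T'\,ds$, with its remainder term, gives

$$
\Delta V\le Q_T(s_e)-Q_T(s_B)\le\frac{87}{12}(s_B-s_e)^3\le0.058\,x_B^3.
$$

Equation (4.4) now yields $S_3^{\rm app}>172\,x_B^{-3/2}$. With $x_B\le1/2$ and $T<0.44$, we conclude that $S_3^{\rm app}/T>10^3$ in both schemes.
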